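# A short proof of renormalization for stochastic continuity equations with Krylov–Röckner drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Punshon-Smith proved that weak solutions of the stochastic continuity equation are renormalized when the drift lies in $L^q_tL^p_x$, $2/q+n/p<1$, and has locally integrable divergence. We give a short proof under weaker hypotheses. It uses no commutator lemma, Zvonkin transformation or maximal parabolic regularity. It rests on one estimate for smooth drifts, proved with the heat kernel and Hölder's inequality. The method also reaches the critical case $2/q+n/p=1$ with $2<p,q<\infty$.

## 1. Introduction

### Statement

Let $W$ be an $n$-dimensional $(\mathcal F_t)$-Brownian motion on a complete filtered probability space, with $t\in[0,T]$. Write $\langle u,\varphi\rangle=\int u\varphi\,dx$, sum over repeated indices, and put
$$\mathsf Du=\partial_tu-\tfrac12\Delta u+\nabla u\cdot\dot W .$$
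The equation $\mathsf Du+\operatorname{div}F=h$ means that for each $\varphi\in C_c^\infty(\mathbb R^n)$ and each $t$, almost surely,
$$
\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\big(\langle F,\nabla\varphi\rangle+\langle h,\varphi\rangle\big)ds+\frac12\int_0^t\langle u,\Delta\varphi\rangle\,ds+\int_0^t\langle u,\nabla\varphi\rangle\cdot dW. \tag{1}
$$
Given a deterministic drift $b$, a *weak $L^r$ solution* is a jointly measurable, adapted, $L^1_{\rm loc}$-valued process $f$ whose paths lie almost surely in $L^\infty_tL^r_{\rm loc}$ and which satisfies
$$\mathsf Df+\operatorname{div}(bf)=0 .$$
No moments in $\omega$ and no growth conditions in $x$ are assumed. For $\Gamma\in C^1(\mathbb R)$, set $G(z)=z\Gamma'(z)-\Gamma(z)$.

**Theorem 1.** *Let $p,q\in(2,\infty]$ satisfy*
$$\kappa:=1-\frac2q-\frac np>0. \tag{2}$$
*Let $b\in L^q_tL^p_{\rm loc}$ with $\operatorname{div}b\in L^1_tL^1_{\rm loc}$. Let $f$ be a weak $L^{p'}$ solution, where $1/p+1/p'=1$. Then for every $\Gamma\in C^1_b(\mathbb R)$,*
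$$\mathsf D\Gamma(f)+\operatorname{div}\big(b\,\Gamma(f)\big)=-G(f)\operatorname{div}b. \tag{3}$$

If $G$ is unbounded, it is not obvious that the right side of (3) has a meaning. We prove that $G(f)\operatorname{div}b$ is always locally integrable on $(0,T]\times\mathbb R^n$, and that its time integral in (1) converges at $s=0$ as an improper integral. This agrees with the Lebesgue integral whenever the latter exists.

### Previous work

The main theorem of Punshon-Smith [12, Theorem 1.2] is Theorem 1 for $b\in L^q_tL^p$, weak $L^{p/(p-2)}$ solutions and $\Gamma\in C^2_b$. Since $p/(p-2)\ge p'$, Theorem 1 contains it. The proof in [12] is the only one I know. It is written out for $\Gamma$ with $z\Gamma'$ and $z^2\Gamma''$ bounded, and has four parts:

1. a renormalization theorem for Sobolev noise coefficients, based on a second-order commutator;
2. the $L^q_tW^{2,p}$ theory of a damped backward Kolmogorov equation, which goes back to [9];
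3. a Zvonkin transformation of the stochastic equation;
4. asymptotics of the transformation and its first two derivatives as the damping tends to infinity.

Other renormalization results, such as [2, 5, 7], require a Sobolev or $BV$ drift. Beck, Flandoli, Gubinelli and Maurelli [3] prove uniqueness by duality, including in the critical case. As noted in [12], they do not obtain (3), and [12] poses renormalization in the critical case as an open question.

### What is new

We show that $f$ is locally a strong $L^1$ limit of solutions with smooth drift, for which (3) is the chain rule. One moment bound, Lemma 2, does all the work. Used forward in time it gives weak convergence, and used backward it gives compactness. None of parts 1–4 is needed, and no flow is constructed for the rough drift.

Sections 2 and 3 are the whole proof when $G$ is bounded. They use only Itô calculus and classical facts about equations with smooth coefficients. Section 4 treats unbounded $G$, using Aronson's classical Gaussian bound to give (3) a meaning. Two appendices, not needed for Theorem 1, treat the critical case and shorten the proof of the other renormalization theorem in [12].

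Several ideas are borrowed.

- Bounds on derivatives of the flow under (2) are known through Zvonkin's transformation [6] and through iterated integrals [13].
- Studying the parabolic system for their moments is the idea of [3]. There, and in the recent papers [8, 11], the system is treated by energy estimates. We use Bernstein's classical device instead, which gives a pointwise bound in a few lines. The pointwise bound is what allows the endpoint exponent $p'$.
- Duality in the frame moving with $W$ is also used in [3].
- For the link between renormalization and smooth approximation in deterministic problems, see [4, 10].

## 2. Two lemmas

Matrices carry the Frobenius norm $|\cdot|$ and inner product "$:$".

**Lemma 2 (moment bound).** *Let $p,q\in(2,\infty]$ satisfy (2). Let the vector field $b$ and the $m\times m$ matrix fields $a_1,\dots,a_n$ be smooth and compactly supported on $[0,T]\times\mathbb R^n$. Suppose that $\beta=|b|+\sum_i|a_i|$ satisfies $\|\beta\|_{L^q_tL^p}\le L$. Let*
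$$dX_t=b(t,X_t)\,dt+dW_t,\quad X_0=x,\qquad\quad \dot M_t=(\partial_ia_i)(t,X_t)\,M_t,\quad M_0=I .$$
*Then $\mathbf E|M_t|^2\le C(n,m,p,q,T,L)$ for all $x$ and all $t\le T$.*

We use two cases. The choice $a_i=b\otimes e_i$ gives $M_t=\nabla_xX_t$. The choice $m=1$ gives $M_t=\exp\int_0^t\operatorname{div}a(r,X_r)\,dr$.

*Proof.* The matrix $M\otimes M$ solves an equation of the same form, with $a_i\otimes I+I\otimes a_i$ in place of $a_i$. Since $|M|^2$ is a sum of entries of $M\otimes M$, it suffices to bound $|\mathbf EM_t|$ for every $m$.

Fix $t$. Let $U(s,x)$ be the expectation of $M_t$ when $(X,M)$ starts from $(x,I)$ at time $t-s$. Then $U$ is smooth and bounded, with bounded derivatives. By the Feynman–Kac formula,
$$\partial_sU=\tfrac12\Delta U+b\cdot\nabla U+U\,\partial_ia_i,\qquad U(0)=I,$$
where from now on the coefficients are evaluated at time $t-s$. Put $w=|U|^2$ and $F_i=2U:(Ua_i)$, so that $|F|\le2\beta w$. The product rule gives
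$$
\begin{aligned}
(\partial_s-\tfrac12\Delta)w&=\operatorname{div}F-|\nabla U|^2+2U:(b\cdot\nabla U)-2\,\partial_iU:(Ua_i)-2U:(\partial_iU\,a_i)\\
&\le\operatorname{div}F-|\nabla U|^2+4\beta|U||\nabla U|\\
&\le\operatorname{div}F+4\beta^2w .
\end{aligned}\tag{4}
$$
The heat semigroup satisfies
$$\|\nabla P_\tau g\|_\infty\le C\tau^{-\frac12-\frac n{2p}}\|g\|_p,\qquad \|P_\tau g\|_\infty\le C\tau^{-\frac np}\|g\|_{p/2}.$$
So Duhamel's formula gives
$$\|w_s\|_\infty\le m+C\int_0^s\Big[(s-r)^{-\frac12-\frac n{2p}}\|\beta_r\|_p+(s-r)^{-\frac np}\|\beta_r\|_p^2\Big]\|w_r\|_\infty\,dr .$$
Let $\Lambda=\sup_{s\le t}e^{-\lambda s}\|w_s\|_\infty<\infty$. Hölder's inequality in $r$ and (2) yield
$$\Lambda\le m+C\big(L\lambda^{-\kappa/2}+L^2\lambda^{-\kappa}\big)\Lambda .$$
For large $\lambda$ we get $\Lambda\le2m$, and hence $|\mathbf EM_t|^2\le2me^{\lambda T}$. ∎

The second lemma is the standard passage to the frame moving with $W$. For any field $u$, write $\tilde u_t(x)=u_t(x+W_t)$.

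**Lemma 3 (moving frame).** *Let $u,F,h$ be measurable and adapted, with $u\in L^\infty_tL^1_{\rm loc}$ and $F,h\in L^1_tL^1_{\rm loc}$ almost surely. Then*
$$\mathsf Du+\operatorname{div}F=h\quad\Longleftrightarrow\quad\partial_t\tilde u+\operatorname{div}\tilde F=\tilde h .$$
*The second equation means (1) for $\tilde u,\tilde F,\tilde h$, without the last two terms.*

*Proof.* Let $\Phi(x,y)=\varphi(x)\psi(y)$ with $\varphi,\psi\in C_c^\infty$. By Itô's product rule, (1) remains true for the test function $\Phi(\cdot,W_s)$, provided that $\nabla$ is replaced by $\nabla_x+\nabla_y$ in the last two terms (with $\Delta=\nabla\cdot\nabla$). By linearity and density in $C^2$, this holds for all $\Phi\in C_c^\infty(\mathbb R^{2n})$.

Take $\Phi=\varphi(x-y)\psi(y)$, with $\psi=1$ on a large ball. On the event that $W$ stays in that ball, the last two terms vanish. This gives the equation for $\tilde u$. The converse follows in the same way from $\Phi=\varphi(x+y)\psi(y)$. ∎

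## 3. Proof of Theorem 1 for bounded $G$

### Step 1. Localization and approximation

Fix $R,N\ge1$, on which constants may depend. Consider the decreasing events
$$A_t=\Big\{\sup_{s\le t}|W_s|\le R,\quad\|f_0\|_{L^1(B_{5R})}+\|f\|_{L^\infty(0,t;L^{p'}(B_{5R}))}\le N\Big\}\in\mathcal F_t .$$
The probability of $A=A_T$ is close to $1$ if $R$ and then $N$ are large.

Take $\chi\in C_c^\infty(B_{4R})$ with $\chi=1$ on $B_{3R}$, and set
$$u_t=\chi(\cdot-W_t)\,f_t,\qquad h_t=f_t\,b_t\cdot\nabla\chi(\cdot-W_t).$$
On $A_t$, both functions are supported in $B_{5R}$, and $u_t=f_t$ and $h_t=0$ on $B_{2R}$. By Lemma 3,
$$\partial_t\tilde u+\operatorname{div}(\tilde b\tilde u)=\tilde h\qquad\text{on }A. \tag{5}$$
Only the values of $b$ on $B_{5R}$ matter here. After multiplying $b$ by a cutoff, we may assume that it has compact support and that $\operatorname{div}b\in L^1_{t,x}$.

Let $b_k$ be space-time mollifications of $b$. They are bounded in $L^q_tL^p$, and $b_k\to b$ and $\operatorname{div}b_k\to\operatorname{div}b$ in $L^1_{t,x}$. Fix finite exponents $p_1\in(2,p]$ and $q_1\in(2,q]$ that still satisfy (2), and let $\|\cdot\|_*$ be the norm of $L^{q_1}_tL^{p_1}$. Then also $\|b_k-b\|_*\to0$.

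Let $X^k_{s,t}$ be the flow of $dX=b_k\,dt+dW$. Let $S^k_{s,t}$ be the push-forward of densities by $X^k_{s,t}$, which is an isometry of $L^1$. Define
$$u^k_t=S^k_{0,t}u_0+\int_0^tS^k_{s,t}h_s\,ds. \tag{6}$$
Thus $\tilde u^k$ solves (5) with $b_k$ in place of $b$, and $\|u^k_t\|_1\le C$ on $A$. Steps 2 and 3 show that, for each fixed $t$,
$$u^k_t\to u_t\quad\text{in }L^1(A\times B_{2R}). \tag{7}$$

### Step 2. Weak convergence

Let $\varphi\in C_c^\infty$ and $v_s=\varphi\circ X^k_{s,t}$. The function $\tilde v$ is $C^1$ in $(s,x)$, has compact support, and solves $\partial_s\tilde v+\tilde b_k\cdot\nabla\tilde v=0$. Equation (5) contains no stochastic integral, so we may test it against $\tilde v$ path by path. Subtracting (6), we obtain almost surely on $A$
$$\langle u_t-u^k_t,\varphi\rangle=\int_0^t\langle u_s(b-b_k),\nabla v_s\rangle\,ds .$$
Now $1_A\le1_{A_s}$, and $1_{A_s}u_s$ is $\mathcal F_s$-measurable, while $X^k_{s,t}$ is independent of $\mathcal F_s$. With $\mu_s(x)=\mathbf E[1_{A_s}|u_s(x)|]$, it follows that
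$$\mathbf E\big[1_A|\langle u_t-u^k_t,\varphi\rangle|\big]\le\delta_k\|\nabla\varphi\|_\infty,\qquad\delta_k=\int_0^t\!\!\int\mu_s\,|b-b_k|\;\mathbf E|\nabla X^k_{s,t}|\,dx\,ds. \tag{8}$$
Lemma 2 gives $\mathbf E|\nabla X^k_{s,t}(x)|\le C$, and $\mu\in L^\infty_tL^{p'}$ by the definition of $A_s$. So for every $\ell>0$,
$$\delta_k\le C\ell\,\|b-b_k\|_{L^1_{t,x}}+C\|\mu1_{\{\mu>\ell\}}\|_{L^{q'}_tL^{p'}} .$$
Since $p',q'<\infty$, we conclude that $\delta_k\to0$. In particular, (8) shows that $\|u_t\|_1\le C$ on $A$ as well.

Let $\eta_\varepsilon$ be a standard mollifier. Choose $\varepsilon_k\in(0,1)$ with $\varepsilon_k\to0$ and $\delta_k\varepsilon_k^{-n-1}\to0$. Taking $\varphi=\eta_{\varepsilon_k}(y-\cdot)$ in (8) gives
$$(u_t-u^k_t)*\eta_{\varepsilon_k}\to0\quad\text{in }L^1(A\times B_{2R}). \tag{9}$$

### Step 3. Strong convergence

Put $E_kg=g-g*\eta_{\varepsilon_k}$. We claim that for all $s\le t$ and $\psi\in L^1(\Omega\times\mathbb R^n)$,
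$$E_kS^k_{s,t}\psi\to0\quad\text{in }L^1(\Omega\times B_{2R}). \tag{10}$$
The operators in (10) have norm at most $2$ and commute with multiplication by indicators of events. By density, we may therefore take $\psi\in C_c^\infty(\mathbb R^n)$ deterministic.

Let $Y_r=(X^k_{r,t})^{-1}$. Liouville's formula reads
$$S^k_{s,t}\psi=\psi(Y_s)\,e^{-I(b_k)},\qquad\text{where}\quad I(a)=\int_s^t\operatorname{div}a(r,Y_r)\,dr .$$
The process $\tau\mapsto Y_{t-\tau}(x)$ solves the SDE with drift $-b_k(t-\tau,\cdot)$ and Brownian motion $W_{t-\tau}-W_t$. Lemma 2 therefore bounds $\nabla Y_r$ and $e^{\pm I(a)}$ in $L^2(\Omega\times B_{3R})$. The bounds are uniform in $k$, in $r$, and in smooth compactly supported $a$ with $\|a\|_*$ bounded. Since $I$ is linear and $|z|\le e^z+e^{-z}$, we also get
$$\|I(a)\|_{L^2(\Omega\times B_{3R})}\le C\|a\|_* .$$

Now freeze the drift in the exponent by setting $g_{k,l}=\psi(Y_s)e^{-I(b_l)}$. Then
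$$|S^k_{s,t}\psi-g_{k,l}|\le C\,|I(b_k-b_l)|\,\big(e^{-I(b_k)}+e^{-I(b_l)}\big),$$
$$|\nabla g_{k,l}|\le C_l\Big(|\nabla Y_s|+\int_s^t|\nabla Y_r|\,dr\Big).$$
By Cauchy–Schwarz, the right sides have $L^1(\Omega\times B_{3R})$ norms at most $C\|b_k-b_l\|_*$ and $C_l$, respectively. Hence
$$\|E_kS^k_{s,t}\psi\|_{L^1(\Omega\times B_{2R})}\le C\|b_k-b_l\|_*+C_l\,\varepsilon_k .$$
Letting $k\to\infty$ and then $l\to\infty$ proves (10).

Apply (10) to $1_Au_0$ and $1_Ah_s$ in (6). Dominated convergence in $s$ gives $E_ku^k_t\to0$ in $L^1(A\times B_{2R})$. Also $E_ku_t\to0$ in that space. Together with (9), this proves (7).

### Step 4. The chain rule

Let $\xi_t=X^k_{0,t}-W_t$, the flow of $\tilde b_k$. Put $J_t=\det\nabla\xi_t$ and $z_t=\tilde u^k_t(\xi_t)$. For almost every starting point, Liouville's formula and (6) give
$$\dot J=J\operatorname{div}\tilde b_k(\xi),\qquad\frac d{dt}(Jz)=J\,\tilde h(\xi).$$
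Therefore
$$\frac d{dt}\big(J\,\Gamma(z)\big)=J\big[\Gamma'(z)\tilde h(\xi)-G(z)\operatorname{div}\tilde b_k(\xi)\big].$$
Let $\varphi\in C_c^\infty(B_R)$, so that $\varphi\tilde h=0$. Differentiate $J\,\Gamma(z)\varphi(\xi)$, integrate, and change variables. This gives
$$\langle\Gamma(\tilde u^k_t),\varphi\rangle=\langle\Gamma(f_0),\varphi\rangle+\int_0^t\Big(\langle\Gamma(\tilde u^k)\,\tilde b_k,\nabla\varphi\rangle-\langle G(\tilde u^k)\operatorname{div}\tilde b_k,\varphi\rangle\Big)ds .$$
By (7), $\tilde u^k_s\to\tilde f_s$ in $L^1(A\times B_R)$ for each $s$. The functions $\Gamma$ and $G$ are bounded and continuous, while $b_k$ and $\operatorname{div}b_k$ converge in $L^1_{t,x}$. So every term converges in $L^1(A)$ to the corresponding term for $\tilde f$ and $\tilde b$.

Letting $N\to\infty$ and then $R\to\infty$, we obtain
$$\partial_t\Gamma(\tilde f)+\operatorname{div}\big(\tilde b\,\Gamma(\tilde f)\big)=-G(\tilde f)\operatorname{div}\tilde b .$$
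By Lemma 3, this is (3). ∎

## 4. Unbounded $G$

Let $\Gamma\in C^1_b$, so that $|G(z)|\le C(1+|z|)$.

**Integrability for positive times.** We use Aronson's bound [1, Theorem 7]. Consider smooth drifts that are supported in a fixed ball and bounded in $L^q_tL^p$, where $p,q>2$ satisfy (2). Their transition densities satisfy, with a uniform constant,
$$\pi_{s,t}(y,x)\le C(t-s)^{-n/2}\exp\Big(-\frac{|x-y|^2}{C(t-s)}\Big).$$
By (6) and the independence used in Step 2, for almost every $x\in B_R$,
$$\mathbf E[1_A|u^k_t(x)|]\le\int\pi^k_{0,t}(y,x)\,\mathbf E[1_{A_0}|u_0(y)|]\,dy+\int_0^t\!\!\int\pi^k_{s,t}(y,x)\,\mathbf E[1_{A_s}|h_s(y)|]\,dy\,ds .$$
Only $|y|\ge2R$ contributes to the last integral, and there $\pi^k_{s,t}\le C$. So the right side is at most $C(1+t^{-n/2})$. By (7), the same bound holds for $\mathbf E[1_A|f_t(x)|]$. Hence $(1+|f|)\operatorname{div}b$ is almost surely locally integrable on $(0,T]\times\mathbb R^n$.

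**Truncation.** Take $\theta\in C_c^\infty(\mathbb R)$ with $\theta=1$ on $[-1,1]$, and set $\Gamma_j(z)=\theta(z/j)\Gamma(z)$. The associated function
$$G_j(z)=\theta(z/j)G(z)+(z/j)\,\theta'(z/j)\Gamma(z)$$
is bounded, so (3) holds for $\Gamma_j$. Moreover,
$$G_j\to G,\qquad|G_j|\le C(1+|G|),\qquad|\Gamma_j(z)-\Gamma(z)|\le C\min(1,|z|/j).$$

Let $Z_j(t)=\int_0^t\langle G_j(f)\operatorname{div}b,\varphi\rangle\,ds$. By the last bound, every other term in the weak form of (3) for $\Gamma_j$ converges in probability to the corresponding term for $\Gamma$. This holds both at each fixed time and in $L^\infty(0,T)$.

So the continuous processes $Z_j$ converge uniformly in probability to a continuous process $Z$ with $Z(0)=0$. The weak form of (3) holds for $\Gamma$, with $Z(t)$ in place of $\int_0^t\langle G(f)\operatorname{div}b,\varphi\rangle\,ds$. By dominated convergence,
$$Z(t)-Z(\delta)=\int_\delta^t\langle G(f)\operatorname{div}b,\varphi\rangle\,ds\qquad(0<\delta\le t).$$
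Letting $\delta\to0$ completes the proof of Theorem 1. ∎

## Appendix A. The critical case

**Theorem 4.** *Let $2<p,q<\infty$ with $2/q+n/p=1$. Let $b\in L^q_tL^p_{\rm loc}$ with $\operatorname{div}b\in L^1_tL^1_{\rm loc}$. Let $f$ be a weak $L^r$ solution with $r>p'$, for instance $r=p/(p-2)$. Then (3) holds for every $\Gamma\in C_b^1$ for which $G$ is bounded.*

*Proof.* We treat (4) by an energy estimate, as in [3]. Let $\rho=e^{-\sqrt{1+|x|^2}}$ and $\zeta=w^j\rho$, where $j\ge1$ is an integer. Multiply (4) by $w^{2j-1}\rho^2$ and integrate by parts. Using $|F|\le2\beta w$ and $|\nabla\rho|\le\rho$, we get
$$\frac d{ds}\|\zeta\|_2^2+c\|\nabla\zeta\|_2^2\le C\|\zeta\|_2^2+C\|\beta\zeta\|_2^2 .$$
By the Hölder and Gagliardo–Nirenberg inequalities,
$$\|\beta\zeta\|_2\le C\|\beta\|_p\|\zeta\|_2^{1-n/p}\|\nabla\zeta\|_2^{n/p}.$$
Young's inequality then gives $\frac d{ds}\|\zeta\|_2^2\le C(1+\|\beta\|_p^q)\|\zeta\|_2^2$. By Grönwall's lemma, Lemma 2 now bounds $x\mapsto\mathbf E|M_t|^2$ in $L^j_{\rm loc}$ for every finite $j$.

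Repeat Section 3 with $(p_1,q_1)=(p,q)$ and with $L^r$ in the definition of $A_t$. In Step 2, Hölder's inequality with $1/r+1/p+1/j\le1$ gives $\delta_k\le C\|b-b_k\|_{L^1_tL^p}\to0$. Step 3 used only bounds in $L^2(\Omega\times B_{3R})$, and Step 4 is unchanged. ∎

## Appendix B. Sobolev noise coefficients

Our proof bypasses [12, Theorem 1.1]. That theorem is of independent interest, so we record a short proof. The two commutators are those of [12]. The simplification is that the single identity (11) replaces the cancellation computation there.

In this appendix $W$ is scalar. Write
$$\nabla_\sigma=\sigma\cdot\nabla,\quad\mathcal L=\sigma_i\sigma_j\partial_{ij},\quad\alpha=\operatorname{div}\sigma,\quad\nu=\partial_i\sigma_j\,\partial_j\sigma_i,\quad H(z)=zG'(z)-G(z).$$

**Theorem 5** ([12, Theorem 1.1]). *Let $p\in[2,\infty]$, $1/p+1/\gamma=1/2$ and $\sigma\in L^2_tW^{1,\gamma}_{\rm loc}$. Let $f$ be a weak $L^p$ solution of*
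$$df=\tfrac12\partial_{ij}(\sigma_i\sigma_jf)\,dt-\operatorname{div}(\sigma f)\,dW .$$
*Then for $\Gamma\in C^2_b$ and $\varphi\in C_c^\infty$, with $\Gamma,G,H$ evaluated at $f$,*
$$d\langle\Gamma,\varphi\rangle=\big[\langle\Gamma,\nabla_\sigma\varphi\rangle-\langle G\alpha,\varphi\rangle\big]dW+\tfrac12\big[\langle\Gamma,\mathcal L\varphi\rangle-2\langle G\alpha,\nabla_\sigma\varphi\rangle+\langle G\nu+H\alpha^2,\varphi\rangle\big]dt .$$

*Proof.* Let $u$, $D$ and $Q$ be the convolutions with $\eta_\varepsilon$ of $f$, $\operatorname{div}(\sigma f)$ and $\partial_{ij}(\sigma_i\sigma_jf)$. With $\Sigma=(\sigma(x-\varepsilon y)-\sigma(x))/\varepsilon$, define
$$K_1=D-\nabla_\sigma u=\int\partial_i\eta(y)\,\Sigma_i\,f(x-\varepsilon y)\,dy,$$
$$K_2=Q-2\nabla_\sigma D+\mathcal Lu=\int\partial_{ij}\eta(y)\,\Sigma_i\Sigma_j\,f(x-\varepsilon y)\,dy .$$
As $\varepsilon\to0$, the functions $\Sigma$ and $\Sigma f(\cdot-\varepsilon y)$ converge in $L^2_tL^2_{\rm loc}$ to $-(y\cdot\nabla)\sigma$ and $-f\,(y\cdot\nabla)\sigma$, with bounds uniform for $|y|\le1$. Also
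$$\int y_k\partial_i\eta\,dy=-\delta_{ik},\qquad\int y_ky_l\partial_{ij}\eta\,dy=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}.$$
So almost surely $K_1\to\alpha f$ in $L^2_tL^2_{\rm loc}$ and $K_2\to(\alpha^2+\nu)f$ in $L^1_tL^1_{\rm loc}$.

Put $v=\Gamma(u)$, and evaluate $\Gamma'$ and $\Gamma''$ at $u$. Itô's formula gives
$$dv=-(\nabla_\sigma v+\Gamma'K_1)\,dW+\tfrac12(\Gamma'Q+\Gamma''D^2)\,dt .$$
The chain rule gives
$$\Gamma'Q+\Gamma''D^2=(2\nabla_\sigma^2-\mathcal L)v+2\nabla_\sigma(\Gamma'K_1)+\Gamma'K_2+\Gamma''K_1^2 . \tag{11}$$
The adjoint of $2\nabla_\sigma^2-\mathcal L$ contains no second derivatives of $\sigma$, because
$$2\operatorname{div}\big(\sigma\operatorname{div}(\sigma\varphi)\big)-\partial_{ij}(\sigma_i\sigma_j\varphi)=\mathcal L\varphi+2\alpha\nabla_\sigma\varphi+(\alpha^2-\nu)\varphi .$$
This is the product rule for smooth $\sigma$, and it extends to $\sigma\in W^{1,2}_{\rm loc}$ by density. Hence (11), tested against $\varphi$, equals
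$$\big\langle v,\mathcal L\varphi+2\alpha\nabla_\sigma\varphi+(\alpha^2-\nu)\varphi\big\rangle-2\big\langle\Gamma'K_1,\nabla_\sigma\varphi+\alpha\varphi\big\rangle+\big\langle\Gamma'K_2+\Gamma''K_1^2,\varphi\big\rangle .$$
Since $H=z^2\Gamma''-z\Gamma'+\Gamma$, this converges almost surely in $L^1(0,T)$ to the second bracket in the theorem.

The coefficient of $dW$ is $\langle v,\nabla_\sigma\varphi+\alpha\varphi\rangle-\langle\Gamma'K_1,\varphi\rangle$. It converges almost surely in $L^2(0,T)$ to the first bracket, so the stochastic integrals converge in probability. ∎

## References

1. D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 607–694.
2. S. Attanasio and F. Flandoli, *Renormalized solutions for stochastic transport equations and the regularization by bilinear multiplicative noise*, arXiv:1007.4102.
3. L. Beck, F. Flandoli, M. Gubinelli and M. Maurelli, *Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness*, Electron. J. Probab. 24 (2019); arXiv:1401.1530.
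4. F. Bouchut and G. Crippa, *Uniqueness, renormalization, and smooth approximations for linear transport equations*, SIAM J. Math. Anal. 38 (2006), 1316–1328.
5. R. J. DiPerna and P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
6. E. Fedrizzi and F. Flandoli, *Noise prevents singularities in linear transport equations*, J. Funct. Anal. 264 (2013), 1329–1354.
7. L. Galimberti and K. H. Karlsen, *Renormalization of stochastic continuity equations on Riemannian manifolds*, arXiv:1912.10731.
8. N. V. Krylov, *On the parabolic Adams theorem and its applications to diffusion processes*, arXiv:2602.08130.
9. N. V. Krylov and M. Röckner, *Strong solutions of stochastic equations with singular time dependent drift*, Probab. Theory Related Fields 131 (2005), 154–196.
10. P.-L. Lions and B. Seeger, *Transport equations and flows with one-sided Lipschitz velocity fields*, arXiv:2306.13288.
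11. D. Luo and G. Zhao, *Strong solvability and its failure for critical SDEs*, arXiv:2610.41128.
12. S. Punshon-Smith, *Renormalized solutions to stochastic continuity equations with rough coefficients*, arXiv:1710.06041.
13. F. Rezakhanlou, *Regular flows for diffusions with rough drifts*, arXiv:1405.5856.
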